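\documentclass{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\veps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}

\title[A sign rule for real double Bruhat cells]
{A sign rule for the connected components of real double Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
\label{sec:introduction}

This note is about the \emph{reduced double Bruhat cells}
$L^{u,v} = N \overline u N \cap B_- v B_-$ of a simply connected
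semisimple group $G$, where $u$ and $v$ belong to the Weyl group.
A reduced word $\ii$ for $(u,v)$, of length $m$, determines a group
$\Gamma_\ii(\FF_2)$ generated by transvections of $\FF_2^m$.
Zelevinsky \cite{Z} proved that the orbits of this group label the
connected components of $L^{u,v}(\RR)$. His theorem settled a
conjecture made in \cite{SSVZ} for simply-laced groups, and extended
work of Shapiro, Shapiro and Vainshtein \cite{SSV} and of Rietsch
\cite{R}. We give a short proof of it for all $G$, $u$, $v$ and $\ii$,
and obtain the same bijection.

The proof in \cite{Z} starts from a toric chart on $L^{u,v}$ with
coordinates $M_1, \dots, M_m$, which is supplied by the twist map and
the factorization formulas of \cite{FZ,BZ}. Most of the work goes into
building the adjacent charts. One has to show that certain binomials
are divisible by $M_n$, and then that each quotient can replace $M_n$
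as a coordinate. An irreducibility argument shows that the charts
cover $L^{u,v}$ up to codimension two. These facts are now part of the
cluster structure on double Bruhat cells \cite{BFZ}, which has been
constructed anew in wider settings \cite{SW,GLS}. The count of real
components was carried over to cluster manifolds in \cite{GSV}.

We use none of this. We realize $L^{u,v}(\RR)$ as an open subset of
$\RR^m$ on which the $M_k$ form a triangular system of polynomials,
and we prove one \emph{sign rule}: on the wall $M_n = 0$, a certain
monomial in the other $M_k$ is negative. The rule comes from grouping
the factors of a single product in two ways. Together with
triangularity, it shows which orthants share a wall, and also that
the walls meet in codimension two. The only Lie theory needed is the
Bruhat decomposition and the first properties of highest weight modules.

Several ingredients are borrowed. Our coordinates are the
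Bott--Samelson coordinates (see \cite{EL}) on the model of $L^{u,v}$
by pairs of flags \cite{WY}. The use of principal minors of partial
products is taken from Shen and Weng \cite{SW}, whose setting is the
closest to ours; see also \cite{GLS}. Triangular recursions of the
same shape occur in the work of Goodearl and Yakimov \cite{GY}.
Identity (\ref{eq:det}) is the simplest case of
\cite[Theorem~1.17]{FZ}. Finding components from strata of codimension
zero and one goes back to \cite{SSV,R} (see \cite{AS} for higher
strata in type $A$), and our final gluing step follows \cite{Z}.
What we add is the direct proof of the sign rule, and the observation
that it makes divisibility, adjacent charts and irreducibility
unnecessary.

Section~\ref{sec:theorem} fixes notation and states the theorem.
In Section~\ref{sec:lemma} we state Lemma~\ref{lem:main}, which
contains the sign rule, and deduce the theorem from it. The lemma is
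proved in Section~\ref{sec:proof}. Section~\ref{sec:examples}
identifies our bijection with that of \cite{Z} and gives examples.

\section{Main theorem}
\label{sec:theorem}

We use the conventions of \cite{Z}. Let $G$ be a connected, simply
connected complex semisimple group with its split real structure.
Fix opposite Borel subgroups $B = HN$ and $B_- = HN_-$ defined over
$\RR$, where $H$ is a split maximal torus and $N$, $N_-$ are the
unipotent radicals. Let $\Pi$ be the Dynkin graph. To $i \in \Pi$
correspond a simple root $\alpha_i$, a fundamental weight $\omega_i$,
and an embedding $\varphi_i : SL_2 \to G$ defined over $\RR$.
The Cartan matrix is $a_{ij} = \alpha_j(\alpha_i^\vee)$, so that
$\alpha_i = \sum_j a_{ji}\omega_j$. Since $G$ is simply connected, the
group $G(\RR)$ of real points is generated by the subgroups
$\varphi_i(SL_2(\RR))$.

An element $w$ of the Weyl group $W$ with reduced word
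$(j_1, \dots, j_r)$ is represented in $G$ by
\[
\overline w = \overline{s_{j_1}} \cdots \overline{s_{j_r}},
\qquad \text{where} \quad
\overline{s_j} = \varphi_j \mat{0}{-1}{1}{0} ;
\]
the product does not depend on the reduced word. For $u, v \in W$, put
\[
L^{u,v} = N \overline u N \cap B_- v B_- , \qquad
L^{u,v}(\RR) = L^{u,v} \cap G(\RR) .
\]

Fix a reduced word $\ii = (i_1, \dots, i_m)$ for $(u,v)$. This means
that each $i_k$ is a signed vertex $\veps_k |i_k|$, with
$\veps_k = \pm$ and $|i_k| \in \Pi$, and that the negative letters
spell a reduced word for $u$ and the positive letters one for $v$.
We call $|i_k|$ the \emph{color} of the index $k \in [1,m]$.
Let $k^-$ and $k^+$ be the previous and the next index of the same
color; if there is none, put $k^- = 0$ or $k^+ = m+1$, respectively.
The index $k$ is \emph{bounded} if $k^- > 0$. Put $C_{kl} = 1$ if $k$
and $l$ have the same color, and $C_{kl} = -a_{|i_k|,|i_l|}$ otherwise.

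\begin{definition}[\cite{SSVZ,Z}]
\label{def:graph}
The graph $\Sigma(\ii)$ has vertex set $[1,m]$. Two indices $k < l$
are joined, written $k \sim l$ or $l \sim k$, in the following cases:
\begin{itemize}
\item[(i)] $k = l^-$;
\item[(ii)] their colors are adjacent in $\Pi$, \ $k^- < l^- < k$, and
$\veps_{l^-} = \veps_k$;
\item[(iii)] their colors are adjacent in $\Pi$, \ $l^- < k^- < k$, and
$\veps_{k^-} = -\veps_k$.
\end{itemize}
\end{definition}

Let $e_1, \dots, e_m$ be the standard basis of $\FF_2^m$. The group
$\Gamma_\ii(\FF_2) \subset GL_m(\FF_2)$ is generated by the involutions
\begin{equation}
\label{eq:tau}
\tau_n(\xi) = \xi + \Bigl( \sum_{k \sim n} C_{kn}\xi_k \Bigr) e_n ,
\qquad n \text{ bounded}.
\end{equation}
(In \cite{Z} the edges are oriented and $\tau_n$ is first defined over
$\ZZ$. The orientation only affects signs, and (\ref{eq:tau}) is the
reduction modulo $2$.)

\begin{theorem}[{\cite[Theorem~2.2]{Z}}]
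\label{th:main}
Each reduced word $\ii$ for $(u,v)$ gives a natural bijection from the
set of orbits of $\Gamma_\ii(\FF_2)$ on $\FF_2^m$ to the set of
connected components of $L^{u,v}(\RR)$.
\end{theorem}

\section{Main lemma}
\label{sec:lemma}

Everything we need to know about $G$ is collected in the next statement.

\begin{lemma}
\label{lem:main}
There are polynomials $M_1, \dots, M_m \in \RR[z_1, \dots, z_m]$ such
that, with the convention $M_{m+1} = 1$, the following hold.

\smallskip
\noindent {\rm (1)} $L^{u,v}(\RR)$ is homeomorphic to the open set
\[
X = \{ z \in \RR^m : M_k(z) \neq 0
\text{ for every $k$ that is not bounded} \} .
\]

\noindent {\rm (2)} $M_k - z_k M_{k^+} \in \RR[z_{k+1}, \dots, z_m]$
for every $k \in [1,m]$.

\smallskip
\noindent {\rm (3) (Sign rule.)} Let $n$ be bounded and $z \in \RR^m$.
Suppose that $M_n(z) = 0$, and that $M_l(z) \neq 0$ for all $l > n^-$
whose color differs from that of $n$. Then
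\begin{equation}
\label{eq:sign}
\prod_{k \sim n} M_k(z)^{C_{kn}} < 0 .
\end{equation}
In particular, $M_{n^-}(z) \neq 0$ and $M_{n^+}(z) \neq 0$.
\end{lemma}

The polynomials and the homeomorphism are written down in
Section~\ref{sec:proof}. For now we assume the lemma and identify
$L^{u,v}(\RR)$ with $X$. For $\xi \in \FF_2^m$, put
\[
U(\xi) = \{ z \in \RR^m : (-1)^{\xi_k} M_k(z) > 0
\text{ for all } k \in [1,m] \} \subset X .
\]
We prove Theorem~\ref{th:main} in the following precise form.

\begin{theorem}
\label{th:explicit}
For each orbit $\Omega$ of $\Gamma_\ii(\FF_2)$, the closure in $X$ of
$\bigcup_{\xi \in \Omega} U(\xi)$ is a connected component of $X$.
Every component arises from exactly one orbit.
\end{theorem}

By (2) and descending induction, $M_k$ depends only on
$z_k, \dots, z_m$, and it is an affine function of $z_k$ with slope
$M_{k^+}$. So once $z_{k+1}, \dots, z_m$ are chosen with
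$M_{k^+} \neq 0$, there is a unique $z_k$ giving $M_k$ any prescribed
value. Solving for $z_m, \dots, z_1$ in turn, we see that
$(M_1, \dots, M_m)$ maps $U(\xi)$ homeomorphically onto an open
orthant. Thus each $U(\xi)$ is nonempty and connected. Their union is
dense in $X$, since the $M_k$ are nonzero polynomials.

Let $Z$ be the closed subset of $X$ on which at least two of the $M_k$
vanish.

\begin{lemma}
\label{lem:codim}
The set $Z$ lies in a finite union of smooth submanifolds of $\RR^m$
of codimension $2$.
\end{lemma}

\begin{proof}
For $k < l$, the Jacobian of $(M_k, M_l)$ with respect to $(z_k, z_l)$
equals $M_{k^+}M_{l^+}$. Hence the conditions
\[
M_k = M_l = 0, \qquad M_{k^+} M_{l^+} \neq 0
\]
define a submanifold of codimension $2$. We claim that each $z \in Z$
satisfies them for some $k < l$. Let $K = \{k : M_k(z) = 0\}$.
If two colors occur in $K$, take the largest element of $K$ of each of
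these colors. If only one color occurs, then (3) applies to every
$n \in K$, because $n$ is bounded by (1). It gives
$M_{n^+}(z) \neq 0$, so any two elements of $K$ will do.
\end{proof}

\begin{lemma}
\label{lem:walls}
Let $\xi \neq \xi'$. The closures of $U(\xi)$ and $U(\xi')$ have a
common point in $X - Z$ exactly when $\xi' = \tau_n(\xi)$ for some
bounded $n$.
\end{lemma}

\begin{proof}
Let $z \in X - Z$ be a common point. Then $M_n(z) = 0$ for every $n$
with $\xi_n \neq \xi'_n$. As $z \notin Z$, there is just one such $n$,
and $(-1)^{\xi_k} M_k(z) > 0$ for $k \neq n$. By (1), $n$ is bounded.
Now (\ref{eq:sign}) says that
\begin{equation}
\label{eq:odd}
\sum_{k \sim n} C_{kn}\xi_k = 1 \quad \text{in } \FF_2 ,
\end{equation}
so $\tau_n(\xi) = \xi + e_n = \xi'$.

Conversely, let $\xi' = \tau_n(\xi) \neq \xi$. Then (\ref{eq:odd})
holds and $\xi' = \xi + e_n$. We choose $z_m, \dots, z_1$ in turn.
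For $k > n^-$, choose $z_k$ so that $M_k = (-1)^{\xi_k}$ if $k \neq n$,
and $M_k = 0$ if $k = n$. This is possible because $k^+ \neq n$, so
that the slope $M_{k^+}$ is $\pm 1$. Next put $z_{n^-} = 0$. Whatever
the remaining coordinates are, (\ref{eq:sign}) holds. By
Definition~\ref{def:graph}, all neighbors of $n$ other than $n^-$
exceed $n^-$, and $C_{n^-,n} = 1$. So (\ref{eq:sign}) and
(\ref{eq:odd}) force $(-1)^{\xi_{n^-}} M_{n^-} > 0$. We can therefore
continue, and arrange that $M_k = (-1)^{\xi_k}$ for all $k < n^-$.

At the resulting point only $M_n$ vanishes, so the point lies in
$X - Z$. Since $\partial M_n / \partial z_n = M_{n^+} \neq 0$ there,
a small change of $z_n$ moves it into $U(\xi)$ or into $U(\xi')$,
according to the direction of the change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Let $Y_\Omega$ be the closure of $\bigcup_{\xi \in \Omega} U(\xi)$ in
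$X - Z$. These finitely many nonempty closed sets cover $X - Z$.
By Lemma~\ref{lem:walls} they are connected and pairwise disjoint, so
they are the components of $X - Z$. By Lemma~\ref{lem:codim} and
general position, a path in $X$ with endpoints outside $Z$ can be
perturbed to miss $Z$. Also, $X - Z$ is dense in $X$. Hence taking
closures in $X$ is a bijection from the components of $X - Z$ to those
of $X$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}
\label{sec:proof}

\subsection{The polynomials $M_k$}
\label{sec:Mk}

For $i \in \Pi$, let $V_i$ be the irreducible $G$-module of highest
weight $\omega_i$, and let $\nu$ be a real highest weight vector.
Choose a real basis of weight vectors that begins with
$\nu,\ \overline{s_i}\nu$ and is ordered by weakly decreasing height
of the weights. In this basis $H$ is diagonal, $N$ is upper
unitriangular, and $N_-$ is lower unitriangular. Let $\Delta_i(g)$ be
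the top left entry of the matrix of $g \in G$. This function is
invariant under $N_-$ on the left and $N$ on the right, and
$\Delta_i(h) = h^{\omega_i}$ for $h \in H$.

Put
\[
p_j(t) = \varphi_j \mat{t}{-1}{1}{0} \qquad (j \in \Pi).
\]
Given $z = (z_1, \dots, z_m)$, define $g_{m+1} = 1$ and, for
$k = m, \dots, 1$,
\begin{equation}
\label{eq:def}
g_k =
\begin{cases}
p_{|i_k|}(z_k)\, g_{k+1} & \text{if } \veps_k = + , \\
g_{k+1}\, p_{|i_k|}(z_k) & \text{if } \veps_k = - ,
\end{cases}
\qquad\quad M_k(z) = \Delta_{|i_k|}(g_k) .
\end{equation}
The $M_k$ are real polynomials. The next lemma describes one step of
this recursion.

\begin{lemma}
\label{lem:step}
Fix $i \in \Pi$. There are regular functions $f_+$ and $f_-$ on $G$,
defined over $\RR$, with the following properties. Let $g \in G$, and
put $g' = p_j(t)g$ if $\veps = +$ and $g' = g\,p_j(t)$ if $\veps = -$.
\begin{itemize}
\item[(a)] If $j = i$, then
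$\Delta_i(g') = t\Delta_i(g) - f_\veps(g)$ and
$f_\veps(g') = \Delta_i(g)$.
\item[(b)] If $j \neq i$, then $\Delta_i(g') = \Delta_i(g)$ and
$f_{-\veps}(g') = f_{-\veps}(g)$.
\item[(c)] If $\Delta_i(g) = 0$, then
$f_+(g) f_-(g) = \prod_{j \neq i} \Delta_j(g)^{-a_{ji}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $f_\pm$ by writing the top left $2 \times 2$ corner of the
matrix of $g$ on $V_i$ as
\[
F(g) = \mat{\Delta_i(g)}{-f_-(g)}{f_+(g)}{*} .
\]
The group $\varphi_j(SL_2)$ preserves the sum of the weight spaces
with weights in $\omega_i + \ZZ\alpha_j$, and also the sum of all the
other weight spaces. For $j = i$ the first sum is the standard
$SL_2$-module with basis $\nu, \overline{s_i}\nu$. For $j \neq i$ it
is the trivial module $\CC\nu$. So the matrix of $\varphi_j(A)$ is
block diagonal, with first block $A$ if $j = i$, and first block $(1)$
if $j \neq i$.

Consequently, for $j = i$, we get $F(g')$ by multiplying $F(g)$ on the
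appropriate side by
$\left(\begin{smallmatrix} t & -1 \\ 1 & 0 \end{smallmatrix}\right)$.
This gives (a). For $j \neq i$, multiplication by $p_j(t)$ on the left
preserves the first row, and multiplication on the right preserves the
first column. This gives (b).

If $g \in N_- h N$ with $h \in H$, then
$\det F(g) = \det F(h) = h^{2\omega_i - \alpha_i}$. Since
$2\omega_i - \alpha_i = -\sum_{j \neq i} a_{ji}\omega_j$ and $N_-HN$
is dense in $G$, we have
\begin{equation}
\label{eq:det}
\det F(g) = \prod_{j \neq i} \Delta_j(g)^{-a_{ji}}
\end{equation}
for all $g \in G$. This gives (c).
\end{proof}

By (b), the value of $\Delta_j$ changes only at steps of color $j$.
Hence, for $k \in [1,m+1]$,
\begin{equation}
\label{eq:minors}
\Delta_j(g_k) =
\begin{cases}
M_l & \text{if $l \in [1,m]$ has color $j$ and } l^- < k \leq l , \\
1 & \text{if there is no such } l .
\end{cases}
\end{equation}
In particular, $\Delta_{|i_k|}(g_{k+1}) = M_{k^+}$.

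\subsection{Properties (1) and (2)}
\label{sec:12}

Lemma~\ref{lem:step}(a) with $i = |i_k|$ gives
$M_k = z_k M_{k^+} - f_{\veps_k}(g_{k+1})$, which proves (2).

For (1), put $S_w = N\overline w \cap \overline w N_-$ for $w \in W$.
We use the Bruhat decomposition in the following standard form (see
\cite[\S 8.3]{Sp} or \cite[\S\S 3, 8]{St}). The maps below are
isomorphisms of varieties defined over $\RR$:
\begin{itemize}
\item[(A)] the map $\CC^r \to S_w$,
$(t_1, \dots, t_r) \mapsto p_{j_1}(t_1) \cdots p_{j_r}(t_r)$, for any
reduced word $(j_1, \dots, j_r)$ for $w$;
\item[(B)] the multiplication maps $S_w \times N \to N\overline w N$,
\ $B_- \times S_w \to B_- w B_-$ and $B_- \times N \to B_- N$.
\end{itemize}
Moreover, $G$ is the union of the sets $B_- \overline w N$. For $g$ in
such a set, $\Delta_i(g) \neq 0$ if and only if $w\omega_i = \omega_i$.
It follows that $B_- N$ is the locus where all the $\Delta_i$ are nonzero.

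Write $g_k = Q_k P_k$, where $Q_k$ is the product of the factors placed
on the left in (\ref{eq:def}), and $P_k$ is the product of those placed
on the right. By (A), the map $z \mapsto (Q_1, P_1)$ identifies $\CC^m$
with $S_v \times S_{u^{-1}}$.

Let $x \mapsto x^\iota$ be inversion followed by the automorphism of
$G$ that fixes $H$ pointwise and negates the simple root vectors and
their opposites. This involutive antiautomorphism is defined over
$\RR$, preserves $N$ and $B_-$, and fixes each $\overline{s_j}$.
So $x \in L^{u,v}$ if and only if $x^\iota \in N\overline{u^{-1}}N$
and $(x^\iota)^{-1} \in B_- v B_-$. By (B), this happens if and only if
\begin{equation}
\label{eq:coordinates}
x^\iota = P_1 y = Q_1^{-1} b
\end{equation}
for some $z \in \CC^m$, $y \in N$ and $b \in B_-$, and these are then
unique. For a given $z$, the second equality reads $g_1 = b y^{-1}$.
It has a solution $(b,y)$ precisely when $g_1 \in B_- N$, and the
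solution is unique. By (A) and (B), $x \mapsto z$ is therefore an
isomorphism, defined over $\RR$, from $L^{u,v}$ onto
\[
\{ z \in \CC^m : \Delta_j(g_1) \neq 0 \text{ for all } j \in \Pi \} .
\]
By (\ref{eq:minors}), $\Delta_j(g_1) = M_l$ for the first index $l$ of
color $j$, and $\Delta_j(g_1) = 1$ if this color does not occur.
Taking real points proves (1).

\subsection{Property (3)}
\label{sec:3}

Let $n$ and $z$ be as in (3), and use Lemma~\ref{lem:step} with
$i = |i_n|$. For $n^- < k \leq n$ we have $\Delta_i(g_k) = M_n = 0$.
So part (c) of that lemma and (\ref{eq:minors}) give
\begin{equation}
\label{eq:Dk}
f_+(g_k) f_-(g_k) = D_k , \qquad \text{where} \quad
D_k = \prod_{\substack{l :\ |i_l| \neq i \\ l^- < k \leq l}}
M_l^{C_{ln}} .
\end{equation}
By hypothesis $D_k \neq 0$. Hence $f_+(g_k)$ and $f_-(g_k)$ are nonzero
real numbers.

For $n^- \leq k \leq n$, put $\eta_k = \veps_k$ if $k$ is one of the
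endpoints $n^-$ and $n$, and $\eta_k = -\veps_k$ otherwise. We compute
in two ways the sign of the nonzero number
\begin{equation}
\label{eq:T}
T = \prod_{n^- < k \leq n} f_{\eta_{k-1}}(g_k)\, f_{\eta_k}(g_k) .
\end{equation}

First, regroup the factors as
\[
T = f_{\veps_{n^-}}(g_{n^- + 1}) \cdot f_{\veps_n}(g_n) \cdot
\prod_{n^- < k < n} f_{-\veps_k}(g_k)\, f_{-\veps_k}(g_{k+1}) .
\]
By Lemma~\ref{lem:step}(a), the first factor is $-M_{n^-}$ (because
$M_n = 0$), and the second is $M_{n^+}$. By Lemma~\ref{lem:step}(b),
each term of the remaining product is a square. So $T$ has the sign of
$-M_{n^-}M_{n^+}$.

Second, the $k$th term of (\ref{eq:T}) is a square if
$\eta_{k-1} = \eta_k$, and equals $D_k$ otherwise. So $T$ has the sign
of the product of the $D_k$ over those $k$ with
$\eta_{k-1} \neq \eta_k$. Only indices $l$ whose color is adjacent to
$i$ contribute to (\ref{eq:Dk}). For such an $l$, the factor
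$M_l^{C_{ln}}$ occurs in $D_k$ when $c < k \leq d$, where
\[
c = \max(l^-, n^-), \qquad d = \min(l,n) .
\]
It therefore occurs an odd number of times in our product if and only
if $c < d$ and $\eta_c \neq \eta_d$. The inequality $c < d$ leaves four
possible orders, and in each of them $\eta_c \neq \eta_d$ is the
condition in Definition~\ref{def:graph}:
\[
\begin{array}{c|c|c}
\text{order} & \text{meaning of } \eta_c \neq \eta_d & \text{edge type} \\
\hline
l^- < n^- < l < n & \veps_{n^-} = \veps_l  & \text{(ii)} \\
n^- < l^- < n < l & \veps_{l^-} = \veps_n  & \text{(ii)} \\
n^- < l^- < l < n & \veps_{l^-} = -\veps_l & \text{(iii)} \\
l^- < n^- < n < l & \veps_{n^-} = -\veps_n & \text{(iii)}
\end{array}
\]
The table accounts for all edges of types (ii) and (iii) at $n$.
So $T$ has the sign of $\prod M_l^{C_{ln}}$, taken over the neighbors
$l$ of $n$ of color other than $i$.

The remaining neighbors of $n$ are $n^-$ and, if $n^+ \leq m$, also
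$n^+$. They contribute $M_{n^-}M_{n^+}$ to the product in
(\ref{eq:sign}). That product thus has the sign of $-T^2$, and is
negative. This proves Lemma~\ref{lem:main}, and with it
Theorems~\ref{th:explicit} and~\ref{th:main}. \qed

\section{Some examples and applications}
\label{sec:examples}

\subsection{Comparison with twisted minors}

The bijection of \cite[Theorem~3.2]{Z} is defined as in
Theorem~\ref{th:explicit}, but in terms of the twisted minors of
\cite{BZ}. We check that these are our $M_k$, so that the two
bijections agree.

For $g \in B_- N$, let $[g]_+$ denote its factor in $N$. Let $v_{<k}$
be the product of the $s_{|i_l|}$ with $l < k$ and $\veps_l = +$, in
increasing order of $l$. Let $u_{\geq k}$ be the product of the
$s_{|i_l|}$ with $l \geq k$ and $\veps_l = -$, in decreasing order of
$l$. The $k$th twisted minor of $x \in L^{u,v}$ is by definition
\[
\Delta_{|i_k|}\bigl( \overline{v_{<k}}^{\,-1}\, \psi(x)\,
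\overline{u_{\geq k}} \bigr), \qquad \text{where} \quad
\psi(x) = [(\overline v x^\iota)^{-1}]_+ \ \overline v \
([\overline u^{\,-1} x]_+)^\iota .
\]

\begin{proposition}
If $x$ and $z$ are related by {\rm (\ref{eq:coordinates})}, then the
$k$th twisted minor of $x$ equals $M_k(z)$.
\end{proposition}

\begin{proof}
Put $q = ([\overline u^{\,-1}x]_+)^\iota \in N$. We have
$(\overline v x^\iota)^{-1} = b^{-1} Q_1 \overline v^{\,-1}$ with
$Q_1 \overline v^{\,-1} \in N$, so $\psi(x) = Q_1 q$. Since
$M_k = \Delta_{|i_k|}(Q_k P_k)$, it is enough to show that
\[
\overline{v_{<k}}^{\,-1} Q_1 \in N_- Q_k
\qquad \text{and} \qquad
q\, \overline{u_{\geq k}} \in P_k N .
\]
The first inclusion holds because
$Q_1 \in S_{v_{<k}} Q_k \subset \overline{v_{<k}}\, N_- Q_k$.

For the second, write $x = x' y'$ with $x' \in S_u$ and $y' \in N$.
From $x' \in \overline u N_-$ we get $y' = [\overline u^{\,-1}x]_+$.
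From $x' \in N\overline u$ we then get
$P_1 N = x^\iota N = q\, \overline{u^{-1}} N$. Write
$u^{-1} = u_{\geq k} w$; the lengths of the two factors add. By (B),
$q\,\overline{u_{\geq k}} \in P' N$ for some $P' \in S_{u_{\geq k}}$,
and hence $P_1 \in P' N \overline w N = P' S_w N$. By (A),
multiplication $S_{u_{\geq k}} \times S_w \to S_{u^{-1}}$ is bijective.
Uniqueness in (B) now gives $P_1 \in P' S_w$, and so $P' = P_k$.
\end{proof}

\subsection{Two small cells}

For $G = SL_2$ and $\ii = (-1,1)$, we find $M_2 = z_2$ and
$M_1 = z_1 z_2 - 1$. On the wall $M_2 = 0$ we have $M_1 = -1$, in
agreement with the sign rule. The set $X$ is the complement of a
hyperbola. Its three components correspond to the orbits $\{00\}$,
$\{01\}$ and $\{10, 11\}$.

For $G = SL_3$ and $\ii = (1,2,1)$, we find $M_3 = z_3$, $M_2 = z_2$
and $M_1 = z_1 z_3 - z_2$. On the wall $M_3 = 0$ the sign rule reads
$M_1 M_2 = -z_2^2 < 0$. The transvection $\tau_3$ adds $\xi_1 + \xi_2$
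to $\xi_3$. It has four fixed points and two orbits of size two, so
there are six components.

\subsection{Words that are not reduced}

In proving Lemma~\ref{lem:main}, we used that $\ii$ is reduced only to
identify $X$ with $L^{u,v}(\RR)$. Hence Theorem~\ref{th:explicit}
holds for every word $\ii$ in the signed vertices of $\Pi$, with
$X = \{ z \in \RR^m : g_1 \in B_- N \}$. Arbitrary words are the
setting of the double Bott--Samelson cells of \cite{SW}.

\end{document}
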